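\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Orb}{Orb}
\title[Counting distinct points in semigroup orbits]{Counting distinct points in semigroup orbits without freeness or genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the growth of the number of distinct points of bounded height in every infinite orbit of a finitely generated semigroup of non-linear rational maps over $\Qb$. The only semigroups excluded are those preserving a Euclidean orbifold, for which the result can fail. When two of the degrees are multiplicatively independent, we obtain an asymptotic formula with an error term. The theorem extends to split maps of $(\P^1)^N$. It rests on a structure theorem for curves of genus at most one in the fiber product of two towers of covers of bounded degree.
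\end{abstract}
\maketitle

\section{Introduction}
Along the orbit of a single polarized map, heights are governed by degrees. For a semigroup a second effect appears: different maps may send the starting point to the same place. Counting the points of an orbit therefore requires control of the rational solutions of the infinitely many equations $f(x)=g(y)$, with $f$ and $g$ in the semigroup.

Let $V$ be a projective variety over $\Qb$, let $\mathcal L$ be an ample line bundle, and let $h\geq0$ be an associated height. Let $S=\{\phi_1,\dots,\phi_r\}$ be a \emph{polarized} set of endomorphisms, so that $\phi_i^*\mathcal L\cong\mathcal L^{\otimes d_i}$ with $d_i\geq2$. The rule $\deg\phi_i=d_i$ extends multiplicatively to the monoid $M_S$ generated by $S$. The degrees are \emph{acyclic} if two of the $d_i$ are multiplicatively independent. We study
\[\cN_P(X)=\#\{Q\in\Orb_S(P):h(Q)\leq X\},\qquad \Orb_S(P)=\{f(P):f\in M_S\}.\]
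Two exponents enter. The first is the solution $\rho$ of $\sum d_i^{-\rho}=1$. The second takes the relations in $M_S$ into account:
\[\delta=\inf\Big\{s>0:\sum_{f\in M_S}(\deg f)^{-s}<\infty\Big\}.\]
We have $\delta\leq\rho$, with equality exactly when $M_S$ is free on $S$ (Lemma \ref{lem:gap}).

Hindes \cite[Conjecture 1.2]{H1} predicted that $\cN_P(X)$ behaves like a constant times a power of $X$ for free semigroups on $\P^N$ with distinct degrees and sufficiently general $P$. For free $M_S$, $r\geq2$ and non-preperiodic $P$, Bell, Hindes and Zhong \cite[Theorem 1.2]{BHZ} proved that the number of \emph{maps} $f$ with $h(f(P))\leq X$ is $\asymp X^\rho$, and is $\sim cX^\rho$ for acyclic degrees. They obtained the same estimates for \emph{points} when $S$ is a generic set of maps of $\P^1$ of degrees at least four, and for certain polynomials \cite[Theorems 1.6 and 3.6]{BHZ}. The count of maps has since been extended to a class of partially commutative semigroups \cite{H2}. Further polynomial examples appear in \cite{Hom}, and Peng \cite{Peng} studies the point count for two maps through canonical heights.

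On $\P^1$ we remove all assumptions on relations, critical values and the size of the degrees. Only the following classical families are left out.

\begin{defn}\label{def:exc}
A \emph{signature} on a smooth projective curve $Y$ is a function $\nu:Y\to\mathbb Z_{\geq1}\cup\{\infty\}$ with $\sum_y(1-1/\nu(y))=2-2g(Y)$. A set $S$ of rational maps of degree at least two is \emph{exceptional} if a single signature $\nu$ on $\P^1$ satisfies $\nu(\phi(x))=e_\phi(x)\nu(x)$ for all $\phi\in S$ and $x\in\P^1$. Here $e_\phi$ is the ramification index.
\end{defn}

After one common conjugation, an exceptional set consists of monomials $ax^{\pm e}$, or of Chebyshev polynomials up to sign, or of Latt\`es maps attached to one quotient of one elliptic curve; see \cite{Milnor}. A non-exceptional set may contain many such maps. For example, $\{x^3,x^2-2\}$ is not exceptional. Our main result is the following.

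\begin{thm}\label{thm:main}
Let $V=(\P^1)^N$, and let $S$ consist of split maps $\phi_i=(\phi_i^{(1)},\dots,\phi_i^{(N)})$ with $\deg\phi_i^{(k)}=d_i\geq2$. Assume that none of the $N$ sets $\{\phi_1^{(k)},\dots,\phi_r^{(k)}\}$ is exceptional. Let $P\in V(\Qb)$ have an infinite orbit on which each coordinate projection is finite-to-one. Then:
\begin{enumerate}
\item If $\delta=0$, then $\cN_P(X)=c\log X+O(1)$ for some $c>0$.
\item If $\delta>0$, then $\cN_P(X)\asymp X^\delta$.
\item If the degrees are acyclic, then $\delta>0$, and there are $c,\kappa>0$ with
\[\cN_P(X)=cX^\delta+O\big(X^\delta(\log X)^{-\kappa}\big).\]
\end{enumerate}
The constants may depend on $S$, $h$ and $P$.
\end{thm}

\begin{rem}
For $N=1$, the hypothesis on $P$ says only that its orbit is infinite. Thus the orbit counts of \cite{BHZ} hold for every non-exceptional semigroup on $\P^1$ with $\delta>0$, once $\rho$ is replaced by $\delta$. In particular, Hindes' conjecture holds on $\P^1$, with a positive constant, for all non-exceptional sets with acyclic degrees. For $N>1$, the hypothesis on $P$ holds whenever no coordinate of $P$ is preperiodic, by \cite[Lemma 2.11]{BHZ}.
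\end{rem}

On an arbitrary variety we sharpen \cite[Theorems 1.2(4) and 1.5]{BHZ}.

\begin{thm}\label{thm:general}
Let $S$ be a polarized set with acyclic degrees on a projective variety $V$.
\begin{enumerate}
\item If $M_S$ is free and $P$ is not preperiodic, then for some $c,\kappa>0$,
\[\#\{f\in M_S:h(f(P))\leq X\}=cX^\rho+O\big(X^\rho(\log X)^{-\kappa}\big).\]
\item For every $P\in V(\Qb)$, the ratio $\cN_P(X)/X^\rho$ tends to a finite limit, possibly zero.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:skew}
Let $S$ be a set of endomorphisms of $\P^N$ with acyclic degrees, of the form $\phi_i=[F_i(x_0,x_1):G_i(x_0,x_1):\cdots]$. Suppose that the $r$ maps $[F_i:G_i]$ of $\P^1$ are free generators of a semigroup and form a non-exceptional set. If $[x_0(P):x_1(P)]$ is defined and has infinite orbit, then $\cN_P(X)\sim cX^\rho$ for some $c>0$.
\end{cor}

\begin{rem}
Theorem \ref{thm:main} fails for some free exceptional semigroups (Remark \ref{rem:klarner}). For every $N\geq2$, Hindes' conjecture with a positive constant fails on $\P^N$ (Remark \ref{rem:PN}). Our counterexample there has orbits that are not Zariski dense, and we do not settle the case of generic endomorphisms of $\P^N$. The constants in Theorem \ref{thm:main} are ineffective, since the proof uses Faltings' theorem.
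\end{rem}

The proof replaces the cancellation property of \cite[Definition 3.1]{BHZ} by a weaker one, which allows cancellation only in front of one well-chosen map, called a marker. Other forms of dynamical cancellation are studied in \cite{BMS,Zhong}. Section \ref{sec:count} shows that a marker suffices for counting points. Section \ref{sec:P1} constructs markers.

Several ideas are borrowed. Choosing a word with the largest set of neighbors is a device from the theory of self-similar sets \cite{Schief,Zerner}. Counting by renewal theory follows \cite{Lalley}, and logarithmic savings are derived from Diophantine conditions in \cite{PS}. The use of orbifolds to study curves $f(x)=g(y)$ of low genus follows Pakovich \cite{Pak1,Pak2,Pak3}. For iterates of fixed maps, \cite[Proposition 1.3]{Pak3} is a counterpart of our Proposition \ref{prop:bounded}. The main new ingredients are Theorem \ref{thm:grid}, which treats arbitrary compositions, and its arithmetic consequence, Proposition \ref{prop:faltings}.

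\subsection{Notation}
We write $M=M_S$, with identity $1$, and denote composition by juxtaposition. A \emph{word} is a formal product. As in \cite{BHZ}, $P$ is \emph{preperiodic} if $gf(P)=f(P)$ for some $f,g\in M$ with $g\neq1$. We put $d=\max d_i$, and $K$ is a number field over which $V,\mathcal L,S,P$ are defined. Elements of $M$ are finite and surjective, so $fv=gv$ implies $f=g$. For $E\subseteq M$ put $\D_E(s)=\sum_{f\in E}(\deg f)^{-s}$.

By Tate's telescoping argument \cite[Lemma 2.10]{BHZ}, there is $b\geq1$ with
\begin{equation}\label{eq:tate}
\big|h(f(x))/\deg f-h(x)\big|\leq b\qquad(f\in M,\ x\in V(\Qb)).
\end{equation}
Consequently,
\begin{equation}\label{eq:ht}
\tfrac23\deg(f)h(x)\leq h(f(x))\leq\tfrac43\deg(f)h(x)\qquad\text{if }h(x)\geq3b,
\end{equation}
and every $f\neq1$ strictly increases the height of such a point.

\section{Counting points in polarized systems}\label{sec:count}
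In this section $S$ is any polarized set on a projective variety $V$.

\subsection{Markers and degrees}
We start with a moment argument, familiar in probability as Khas'minskii's lemma.

\begin{lem}\label{lem:gap}
Let $E\subseteq M$ be such that $fg\in E$ implies $g\in E$. Suppose that $s\geq0$ and $C\geq1$ satisfy $\sum_{f:\,fg\in E}(\deg f)^{-s}\leq C$ for all $g\in M$. Then $\D_E(\sigma)<\infty$ for some $\sigma<s$.

In particular, $\D_M(\delta)=\infty$. Moreover $\delta\leq\rho$, with equality if and only if $M$ is free on $S$.
\end{lem}
\begin{proof}
Sum $\deg(f_k\cdots f_0)^{-s}$ over the tuples with $f_k\cdots f_0\in E$. Summing over $f_k$ first and using induction, we get at most $C^{k+1}$. Each $f\in E$ is given by a word of some length $\ell(f)\geq\log_d\deg f$. Cutting this word gives $\binom{\ell(f)+k}{k}$ tuples, which are distinguished by their degrees. Multiply by $t^k$, where $t=1/(2C)$, and sum over $k$. This gives
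\[\sum_{f\in E}(\deg f)^{-s}(1-t)^{-\ell(f)-1}\leq2C,\]
which proves the first claim. Taking $E=M$ shows that $\D_M(\delta)=\infty$.

We have $\D_M(s)\leq\sum_k(\sum_i d_i^{-s})^k$, with equality if $M$ is free. Suppose instead that two distinct words give the same map. They have equal degree, so neither is a prefix of the other. The lexicographically least word for a map therefore never contains the larger of the two as a block. Choose letters independently with probabilities $d_i^{-\rho}$. Then $\D_M(\rho)$ is at most the expected waiting time for that block, which is finite. Hence $\delta<\rho$.
\end{proof}

\begin{defn}\label{def:marker}
Let $\Omega\subseteq V(K)$ be a nonempty $M$-stable set on which $h\geq3b$. An element $w\in M\setminus\{1\}$ is a \emph{marker} for $\Omega$ if the following hold for all $x,y\in\Omega$ and $u,g\in M$.
\begin{enumerate}
\item[(a)] If $uw(x)=g(y)$ and $\deg g\geq\deg(uw)/d$, then there is $g'\in M$ with $g=ug'$ and $g'(y)=w(x)$.
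\item[(b)] If $g(x)=w(x)$, then $g=w$.
\end{enumerate}
\end{defn}

For the rest of this subsection, $w$ is a marker for $\Omega$.

\begin{lem}\label{lem:marker}
The following hold, all maps being in $M$.
\begin{enumerate}
\item For $z\in w(\Omega)$, the map $u\mapsto u(z)$ is injective.
\item Given $T$, the number of $g$ such that $p=g'g$ for some $g'$ of degree at most $T$ is bounded independently of $p$.
\item If $uwv=g_1g_2$ and $\deg g_1\geq\deg(uw)/d$, then $wv\in Mg_2$.
\item There is $v_0$ such that, if $uwv_0v=g_1g_2$ and $\deg g_2\geq\deg(v_0v)$, then $g_2\in Mv$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $uw(x)=u'w(x)$ with $\deg u'\geq\deg u$. By (a), $u'w=ug'$ with $g'(x)=w(x)$. By (b), $g'=w$, so $u'=u$.

Now fix $z\in w(\Omega)$. For (2), the map $g$ is determined by $g(z)$. This point lies in a fiber of one of finitely many finite maps $g'$. For (3), apply (a) to $x=v(z)$ and $y=g_2(z)$. We get $g'g_2(z)=wv(z)$, so $g'g_2=wv$ by (1).

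(4) Let $J(v)$ be the set of $g$ such that $wv=g'g$ with $\deg g'\leq\deg w$. By (2), we can choose $v_0$ with $\#J(v_0)$ maximal. The inclusion $J(v_0)v\subseteq J(v_0v)$ is then an equality for all $v$. In the situation of (4) we have $\deg g_1\leq\deg(uw)$, so we can write $g_2=g_3g_4$ with
\[\deg(uw)/d\leq\deg(g_1g_3)\leq\deg(uw).\]
By (3), $wv_0v\in Mg_4$. Since $\deg g_4\geq\deg(v_0v)$, we get $g_4\in J(v_0v)\subseteq Mv$.
\end{proof}

\begin{lem}\label{lem:ideal}
Let $I\subseteq M$ satisfy $MI\subseteq I$. Suppose that there is a finite set $G\subseteq M$ with $Gf\cap I\neq\varnothing$ for all $f\in M$. Then $\D_{M\setminus I}(\sigma)<\infty$ for some $\sigma<\delta$.
\end{lem}
\begin{proof}
For $f\notin I$, choose $g_f\in G$ with $g_ff\in I$, and put $\hat f=wv_0g_ff$. Let $L=\deg v_0\cdot\max_{g\in G}\deg g$. We claim that each $p\in M$ lies in $M\hat f$ for at most $C_1$ elements $f\notin I$, where $C_1$ depends on $G$ but not on $I$.

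Suppose that $p\in M\hat f\cap M\hat e$ with $e,f\notin I$. Then $\deg e<L\deg f$, since otherwise Lemma \ref{lem:marker}(4) gives $e\in Mg_ff\subseteq I$. By symmetry, $\deg f<L\deg e$. Given $p$, fix such an $f$ of largest degree. For every other such $e$, Lemma \ref{lem:marker}(3) gives $\hat f=g'e$, and here $\deg g'\leq L^2\deg w$. The claim follows from Lemma \ref{lem:marker}(2).

For $s>\delta$ we deduce that $\D_M(s)\sum_{f\notin I}(\deg\hat f)^{-s}\leq C_1\D_M(s)$. Cancelling $\D_M(s)$ and letting $s\to\delta$ gives $\D_{M\setminus I}(\delta)\leq C_1(L\deg w)^\delta$. For each $g\in M$, the set $\{f:fg\in I\}$ satisfies the hypotheses with the same $G$, so its complement obeys the same bound. Now apply Lemma \ref{lem:gap} to $E=M\setminus I$.
\end{proof}

We next cover almost all of an orbit by disjoint copies of $M$.

\begin{lem}\label{lem:tile}
Let $\cO\subseteq\Omega$ be a nonempty finite union of orbits. Let $Z_0\subseteq w(\cO)$ be a finite set of points with pairwise disjoint orbits. Then there are sets $Z_0\subseteq Z\subseteq w(\cO)$ and $R$, and a number $\sigma<\delta$, such that
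\[\cO=R\sqcup\bigsqcup_{z\in Z}Mz,\qquad Z\neq\varnothing,\qquad\sum_{Q\in R\cup Z}h(Q)^{-\sigma}<\infty.\]
\end{lem}
\begin{proof}
By Northcott's theorem, we can list $w(\cO)$ by nondecreasing height. Starting from $Z_0$, add each point whose orbit misses the orbits of all points already chosen. This defines $Z$, and we put $R=\cO\setminus MZ$.

We claim that some finite $G\subseteq M$ satisfies $Gx\cap MZ\neq\varnothing$ for all $x\in\cO$. Let $z=w(x)$. By construction, $u(z)=u'(z')$ for some $u,u'\in M$ and some $z'=w(x')\in Z$, where $x'\in\cO$. Apart from finitely many $x$, for which we put $uw$ into $G$, we can take $h(z')\leq h(z)$. Then $\deg u'\geq\frac12\deg u$ by \eqref{eq:ht}.

If $\deg u'\geq\deg(uw)$, then (a) gives $w(x)\in Mz'$, and it suffices to have $w\in G$. Otherwise apply (a) with $g=u'w$ and $y=x'$. We obtain
\[u'w=ug',\qquad g'(x')=w(x),\qquad\deg g'<(\deg w)^2.\]
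Only finitely many $g'$ satisfy this degree bound. For each one with $Mg'\cap Mw\neq\varnothing$, fix $u_{g'}$ such that $u_{g'}g'\in Mw$, and put $u_{g'}w$ into $G$. Since $u_{g'}w(x)=u_{g'}g'(x')\in Mz'$, the claim follows.

Write $\cO=\bigcup_j MP_j$. Lemma \ref{lem:ideal} applies to each set $\{f:f(P_j)\in MZ\}$. Together with \eqref{eq:ht}, it gives convergence of the sum over $R$. Finally, each $z\in Z$ equals $\phi(Q)$ for some $\phi\in S$ and $Q\in\cO$. If $Q\in Mz'$ with $z'\in Z$, then $z'=z$ by disjointness, which contradicts $h(Q)<h(z)$. So $Q\in R$, and the sum over $Z$ converges too.
\end{proof}

\begin{prop}\label{prop:code}
There are $F\subseteq M$ and $A\subseteq M\setminus\{1\}$ with the following properties.
\begin{enumerate}
\item Every element of $M$ is uniquely $fa_1\cdots a_k$ with $f\in F$, $k\geq0$ and $a_i\in A$.
\item $\D_F$ and $\D_A$ converge at some $\sigma<\delta$, and $\D_A(\delta)=1$.
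\end{enumerate}
If $\delta=0$, then $F$ is finite and $\#A=1$. If the degrees are acyclic, then $\delta>0$, and $A$ can be chosen to contain two maps of multiplicatively independent degrees.
\end{prop}
\begin{proof}
By Lemma \ref{lem:marker}(1), we can identify $M$ with the orbit of a point of $w(\Omega)$. Lemma \ref{lem:tile} then gives $M=F\sqcup\bigsqcup_{a\in A}Ma$ with $A\subseteq wM$, and gives the required convergence. Statement (1) follows by induction on the degree. For $s>\delta$ we have $\D_A(s)=1-\D_F(s)/\D_M(s)$, so $\D_A(\delta)=1$ by Lemma \ref{lem:gap}.

If $\delta=0$, then (2) says that $F$ is finite and $A=\{a\}$. All degrees in $M$ then lie in finitely many cosets of $(\deg a)^{\mathbb Z}$. Hence each $d_i$ has a positive power in this group, and the degrees are not acyclic.

Now let $d_1,d_2$ be multiplicatively independent. Then $\delta>0$, so $A$ has two distinct elements $a,a'$. By (1), the maps
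\[wa'aa,\qquad w\phi_1aa'a,\qquad w\phi_2aaa'\]
have pairwise disjoint sets of left multiples. Their degrees have the form $e,d_1e,d_2e$, so two of them are multiplicatively independent. Repeat the construction with these three maps as $Z_0$.
\end{proof}

\subsection{Passing to heights}
The next result does not require a marker.

\begin{prop}\label{prop:analytic}
Let $A\subseteq M\setminus\{1\}$ and $\varnothing\neq F\subseteq M$, and let $(z_j)$ be a nonempty family of points of height at least $3b$. Suppose that $0<\sigma<\tau$, that $\D_A(\tau)=1$, and that $\D_A(\sigma)$, $\D_F(\sigma)$ and $\sum h(z_j)^{-\sigma}$ are finite. Let $W(X)$ count the tuples $(f,a_1,\dots,a_k,j)$ with $f\in F$, $k\geq0$, $a_i\in A$ and $h(fa_1\cdots a_k(z_j))\leq X$. Then $W(X)\asymp X^\tau$.

If $A$ contains two maps of multiplicatively independent degrees, then $W(X)=cX^\tau+O(X^\tau(\log X)^{-\kappa})$ for some $c,\kappa>0$.
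\end{prop}
\begin{proof}
The weights $(\deg a)^{-\tau}$ define a probability law on $A$ for which $\log\deg a$ has finite mean. Fix a large $L$. By the renewal theorem \cite[XI.1]{Feller}, the sum of $(\deg p)^{-\tau}$ over words $p$ in $A$ with $X/L<\deg p\leq X$ is $\asymp1$. Therefore
\begin{equation}\label{eq:words}
\#\{\text{words in $A$ of degree at most }X\}\asymp X^\tau,
\end{equation}
and the upper bound holds for all $X>0$. Using \eqref{eq:ht} and summing over $f$ and $j$, we get $W(X)\asymp X^\tau$.

Let $\zeta(s)$ be the sum of $h(fa_1\cdots a_k(z_j))^{-s}$ over all tuples, and let $\xi(s)$ be the corresponding sum with $F$ replaced by $\{1\}$. Both converge for $\Re s>\tau$. Increase $\sigma$ so that $\sigma>\tau-1$. For $E=A$ or $E=F$, and $h(Q)\geq3b$, the bound \eqref{eq:tate} gives
\[\sum_{f\in E}h(f(Q))^{-s}=\D_E(s)h(Q)^{-s}+O\big(|s|\,h(Q)^{-\Re s-1}\big)\]
in the strip $\sigma<\Re s\leq\tau+1$. Summing over $Q=a_1\cdots a_k(z_j)$, we find for $\Re s>\tau$ that
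\[\xi=\D_A\xi+E_1,\qquad\zeta=\D_F\xi+E_2,\]
where $E_1$ and $E_2$ are holomorphic and $O(|s|)$ in the whole strip. (The term $E_1$ includes $\sum h(z_j)^{-s}$.) Hence $(1-\D_A)\zeta$ extends holomorphically to the strip and is $O(|s|)$ there.

Let $e_1,e_2$ be independent degrees occurring in $A$. By Baker's theorem \cite[Theorem 3.1]{Baker}, $|m_2\log e_1-m_1\log e_2|$ exceeds a fixed negative power of $2+|m_1|+|m_2|$ for all integer pairs $(m_1,m_2)\neq0$. Take $m_i$ nearest to $t\log e_i/2\pi$. It follows that, for some integer $\gamma\geq1$,
\[\max_{i=1,2}\big(1-\cos(t\log e_i)\big)\gg|t|^{-\gamma}\qquad(|t|\geq1).\]
The left side is also positive for all $t\neq0$. For $\tau\leq\Re s\leq\tau+1$ and $t=\Im s$, we have
\[\Re(1-\D_A(s))\geq\sum_{a\in A}(\deg a)^{-\Re s}\big(1-\cos(t\log\deg a)\big).\]
Moreover, $\D_A'$ is bounded on $\Re s\geq(\sigma+\tau)/2$, and $\D_A'(\tau)\neq0$. So for small $\eta>0$, the only possible singularity of $\zeta$ in the region
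\[\tau-\eta(1+|t|)^{-\gamma}\leq\Re s\leq\tau+1\]
is a simple pole at $\tau$. Away from that pole, $\zeta(s)\ll(1+|t|)^{\gamma+1}$ in this region.

Let $\ell=\gamma+2$ and $0<\epsilon<1$. The average of $W(Xe^{t_1+\dots+t_\ell})$ over $[0,\epsilon]^\ell$ is
\[W_\epsilon(X)=\frac1{2\pi i}\int_{\Re s=\tau+1}\zeta(s)X^s\Big(\frac{e^{\epsilon s}-1}{\epsilon s}\Big)^{\ell}\frac{ds}s.\]
Move the contour to the left boundary of the region. The residue is $cX^\tau(1+O(\epsilon))$ for a constant $c$. The remaining integral is
\[\ll\epsilon^{-\ell}X^\tau\int_0^\infty X^{-\eta(1+t)^{-\gamma}}\frac{dt}{(1+t)^2}\ll\epsilon^{-\ell}X^\tau(\log X)^{-1/\gamma}.\]
Now use $W_\epsilon(Xe^{-\ell\epsilon})\leq W(X)\leq W_\epsilon(X)$, with $\epsilon=(\log X)^{-\kappa}$ and $\kappa=1/(\gamma(\ell+1))$. This proves the formula, and $c>0$ because $W(X)\gg X^\tau$.
\end{proof}

\begin{thm}\label{thm:abstract}
Suppose that $\Omega$ has a marker, that $\Orb_S(P)$ is infinite, and that $\Orb_S(P)\setminus\Omega$ is finite. Then statements \textup{(1)--(3)} of Theorem \ref{thm:main} hold.
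\end{thm}
\begin{proof}
The set $\cO=\Orb_S(P)\cap\Omega$ is a finite union of orbits. Indeed, a path from $P$ first enters $\Omega$ either at $P$ or at a point $\phi(Q)$ with $\phi\in S$ and $Q\in\Orb_S(P)\setminus\Omega$. Take $R,Z$ from Lemma \ref{lem:tile} and $F,A$ from Proposition \ref{prop:code}. By Lemma \ref{lem:marker}(1), each point of $\cO\setminus R$ is uniquely $fa_1\cdots a_k(z)$ with $f\in F$, $a_i\in A$ and $z\in Z$.

If $\delta>0$, then $R$ contributes $O(X^\sigma)$ points for some $0<\sigma<\delta$, and Proposition \ref{prop:analytic} counts the rest. If $\delta=0$, then $R,Z,F$ are finite and $A=\{a\}$. In that case \eqref{eq:ht} gives (1), with $c=\#F\cdot\#Z/\log\deg a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(1) By \cite[Lemma 2.11]{BHZ}, there is $\ell$ such that $h(g(P))\geq3b$ for all words $g$ of length $\ell$. Apply Proposition \ref{prop:analytic} to this family of points, with $A=S$, $F=\{1\}$ and $\tau=\rho$.

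(2) We may assume that the orbit is infinite. As in the previous proof, its points of height at least $3b$ form a finite union $\bigcup_{j=1}^tMP_j$. Order the pairs $(p,j)$, with $p$ a word in $S$, first by length, then by $j$, then lexicographically. Call $(p,j)$ \emph{redundant} if a smaller pair gives the same point $p(P_j)$. Left multiples of redundant pairs are redundant.

Let $\mathcal R$ be the set of redundant pairs with no redundant proper suffix. Each redundant pair is a left multiple of exactly one member of $\mathcal R$, and Kraft's inequality gives $\sum_{(p,j)\in\mathcal R}(\deg p)^{-\rho}\leq t$. Let $W_Q(X)$ count the words $p$ with $h(p(Q))\leq X$. Then
\[\cN_P(X)=\sum_{j=1}^tW_{P_j}(X)-\sum_{(p,j)\in\mathcal R}W_{p(P_j)}(X)+O(1).\]
After division by $X^\rho$, each term converges by Proposition \ref{prop:analytic}. By \eqref{eq:ht} and \eqref{eq:words}, we have $W_{p(P_j)}(X)\ll(X/\deg p)^\rho$ uniformly. Dominated convergence finishes the proof.
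\end{proof}

\section{Orbits in $\P^1$ and its powers}\label{sec:P1}
\subsection{Fiber products of low genus}
In this subsection, curves are smooth, projective and connected over $\Qb$, and fiber products are normalized. A curve with a signature has genus at most one. In genus one, $\nu\equiv1$. In genus zero, the values of $\nu$ other than $1$ form one of the lists
\[(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).\]
A cover $f:Y\to U$ is \emph{subordinate} to a signature $\nu$ on $U$ if $e_f(y)\mid\nu(f(y))$ for all $y$, where every positive integer divides $\infty$. It is \emph{Euclidean} if it is subordinate to some signature. We use the following standard facts.

If $f$ is subordinate to $\nu$, then $f^*\nu=(\nu\circ f)/e_f$ is a signature on $Y$, by Riemann--Hurwitz. A composition $fg$ is subordinate to $\nu$ exactly when $f$ is subordinate to $\nu$ and $g$ is subordinate to $f^*\nu$. Ramification indices in a fiber product are least common multiples, so a compositum of covers subordinate to $\nu$ is again subordinate to $\nu$. In particular, the Galois closure of a Euclidean cover has genus at most one.

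Conversely, a cover of degree greater than $60$ whose Galois closure has genus at most one is Euclidean. In genus one, the ramification indices of the closure form a signature. In genus zero, the group is cyclic or dihedral, the indices are $(e,e)$ or $(2,2,e)$, and we replace $e$ by $\infty$.

\begin{lem}\label{lem:nonexc}
If a set $S$ of rational maps of degree at least two is not exceptional, then some element of $M_S$ has Galois closure of genus at least two.
\end{lem}
\begin{proof}
A cover of degree greater than $24$ is subordinate to at most one signature $\nu$. Indeed, if $\nu(x)=\infty$, then the fiber over $x$ has at most two points. Otherwise it has at least five, so the pulled back signature equals $1$ at one of them. In that case $\nu(x)$ is the largest ramification index in the fiber.

If the conclusion fails, then each $f\in M_S$ of degree greater than $60$ is subordinate to a unique signature $\nu_f$. For $\phi\in S$ we have $\nu_{\phi^7}=\nu_{\phi^6}$ and $\phi^*\nu_{\phi^7}=\nu_{\phi^6}$. So $\phi$ preserves $\nu_{\phi^6}$. For $\psi\in S$ we get $\nu_{\psi^6}=(\phi^6)^*\nu_{\phi^6\psi^6}=(\phi^6)^*\nu_{\phi^6}=\nu_{\phi^6}$. Thus $S$ is exceptional.
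\end{proof}

Part (2) of the next lemma is a weak form of Pakovich's genus bound \cite{Pak1}.

\begin{lem}\label{lem:test}
Let $f:Y\to U$ and $g:U'\to U$ be covers, and let $k=\deg g$. Suppose that their fiber product has a component $Y'$ of genus at most one.
\begin{enumerate}
\item If $f$ is subordinate to $\nu$ and $\deg f>12k^2$, then $g$ is subordinate to $\nu$.
\item If the fiber product is irreducible, $k>60$ and $\deg f>k\,(k!)^2$, then $g$ is Euclidean.
\end{enumerate}
\end{lem}
\begin{proof}
The cover $Y'\to Y$ has degree at most $k$, and hence at most $2k$ ramification points.

(1) Suppose that $e_g(x)\nmid\nu(g(x))$. Then $\nu(g(x))\leq6$. The cover $Y'\to U'$ has degree greater than $12k$, and its ramification indices over $x$ are at most $6$. So more than $2k$ points lie over $x$. All of them ramify over $Y$, because $e_g(x)$ divides no ramification index of $f$ over $g(x)$. This is a contradiction.

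(2) The Galois closure $\widetilde Y$ of $Y'\to Y$ satisfies $2g(\widetilde Y)-2\leq2k\cdot k!$. By irreducibility it covers the Galois closure $\widetilde U$ of $g$, with degree at least $\deg f/k!>k\cdot k!$. Riemann--Hurwitz forces $\widetilde U$ to have genus at most one.
\end{proof}

Consider two towers $U_m\to\dots\to U_0$ and $Y_n\to\dots\to Y_0=U_0$ in which every step has degree at most $d$. Let $C$ be a component of $U_m\times_{U_0}Y_n$. Its \emph{grid} consists of the curves $C_{i,j}$ whose function fields are the composita of those of $U_i$ and $Y_j$, taken inside that of $C=C_{m,n}$. For $i\leq i'$ and $j\leq j'$, put
\[\alpha_j(i,i')=\deg(C_{i',j}\to C_{i,j}),\qquad\beta_i(j,j')=\deg(C_{i,j'}\to C_{i,j}).\]
These degrees are nonincreasing in their subscripts, and single steps have degree at most $d$. The \emph{defect} of the rectangle $[i,i']\times[j,j']$ is
\[\alpha_j(i,i')/\alpha_{j'}(i,i')=\beta_i(j,j')/\beta_{i'}(j,j')\geq1.\]
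It equals $1$ exactly when $C_{i',j}\times_{C_{i,j}}C_{i,j'}$ is irreducible. It is multiplicative under subdivision, and for a unit square it is a ratio of integers at most $d$. So any defect other than $1$ is at least $d/(d-1)\geq e^{1/d}$.

Call the rectangle \emph{Euclidean} if $C_{i',j'}\to C_{i,j}$ is Euclidean. Degenerate rectangles are allowed, and subrectangles of a Euclidean rectangle are Euclidean. If $C$ has genus at most one, then so does every $C_{i,j}$. Lemma \ref{lem:test}(1), applied over $C_{i',j}$ or over $C_{i,j'}$, then gives the following rule.
\begin{enumerate}
\item[(E)] Within the grid, a Euclidean rectangle $[i,i']\times[j,j']$ stays Euclidean when $i'$ is increased by one, provided that $\beta_{i'}(j,j')>12d^2$. The same holds when $j'$ is increased by one, provided that $\alpha_{j'}(i,i')>12d^2$.
\end{enumerate}

\begin{thm}\label{thm:grid}
For each $d\geq2$ there is an integer $B=B(d)$ with the following property. Suppose that $C$ has genus at most one, that $\alpha_n(0,m)\geq B$ and that $\beta_m(0,n)\geq B$. Then there is a Euclidean rectangle $[i,m]\times[j,n]$ with $\alpha_n(0,i)\leq B$ and $\beta_m(0,j)\leq B$.
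\end{thm}
\begin{proof}
Put $k_0=16d^2$, $k_1=dk_0$ and $L=k_1(k_1!)^2$. Choose an integer $q\geq1$ with $e^{q^2/d}>(Ld)^{3q}$, and let $B=(Ld)^{3q}$. We use induction on $m+n$.

Choose successively $0=i_0<\dots<i_{3q}\leq m$ and $0=j_0<\dots<j_{3q}\leq n$ with
\[L\leq\alpha_n(i_{a-1},i_a)<Ld,\qquad L\leq\beta_m(j_{a-1},j_a)<Ld\qquad(1\leq a\leq3q).\]
These indices cut out $9q^2$ blocks. It suffices to find a Euclidean rectangle $[i,i']\times[j,j']$ such that
\begin{equation}\label{eq:goal}
i\leq i_{3q-1},\qquad j\leq j_{3q-1},\qquad\beta_m(j,j')\geq L.
\end{equation}
Indeed, (E) then lets us increase $i'$ to $m$. Since $\alpha_n(i,m)\geq L$, we can afterwards increase $j'$ to $n$. The bounds $\alpha_n(0,i),\beta_m(0,j)\leq B$ follow from the choice of the indices.

\emph{Case 1: some block $[i,i'']\times[j,j']$ has defect $1$.} Since $\alpha_j(i,i'')\geq L$, there is $i'\leq i''$ with $k_0\leq\alpha_j(i,i')<k_1$. The rectangle $[i,i']\times[j,j']$ has defect $1$, and $\beta_i(j,j')\geq L$. By Lemma \ref{lem:test}(2), the cover $C_{i',j}\to C_{i,j}$ is Euclidean. We have $\alpha_t(i,i')=\alpha_j(i,i')>12d^2$ for $j\leq t\leq j'$. So (E) shows that $[i,i']\times[j,j']$ is Euclidean, and this rectangle satisfies \eqref{eq:goal}.

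\emph{Case 2: every block has defect at least $e^{1/d}$.} Put $i'=i_{2q}$ and $j'=j_{2q}$. The rectangle $[0,i_q]\times[j',j_{3q}]$ consists of $q^2$ blocks, so
\[\alpha_{j'}(0,i_q)\geq e^{q^2/d}>B.\]
By symmetry, $\beta_{i'}(0,j_q)>B$. The induction hypothesis therefore applies to $C_{i',j'}$. It gives a Euclidean rectangle $[i,i']\times[j,j']$ with $\alpha_{j'}(0,i)\leq B$ and $\beta_{i'}(0,j)\leq B$. These bounds force $i<i_q$ and $j<j_q$, so \eqref{eq:goal} holds.
\end{proof}

\subsection{Collisions of large height}
In this subsection, $S$ is a finite set of rational maps over $K$ with degrees in $[2,d]$, $h$ is the Weil height on $\P^1$, and $B=B(d)$.

For $u,v\in M$, let $\Delta_{u,v}\subset\P^1\times\P^1$ be the curve $u(x)=v(y)$. By a component we mean a geometrically irreducible component, and genus means geometric genus. Words for $u$ and $v$ define two towers, and hence a grid for each component $C$. The projections $\pi_1,\pi_2$ of $C$ have degrees $\beta_m(0,n)$ and $\alpha_n(0,m)$ respectively, and $\deg u\deg\pi_1=\deg v\deg\pi_2$. Call $(u,v)$ \emph{balanced} if $1/d\leq\deg u/\deg v\leq d$.

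By \eqref{eq:tate}, if $\deg v\leq d\deg u$, then
\begin{equation}\label{eq:compare}
h(x)\leq d(h(y)+b)+b\qquad\text{for }(x,y)\in\Delta_{u,v}.
\end{equation}
Also by \eqref{eq:tate}, the critical points of all elements of $M$ have uniformly bounded height. This is because each is sent by some element of $M$ to a critical point of a generator.

\begin{lem}\label{lem:finite}
Fix $T\geq1$. Consider the components $C$ of the curves $\Delta_{u,v}$ that are defined over $K$ and have $\deg\pi_1\leq T$.
\begin{enumerate}
\item Only finitely many such $C$ arise from balanced pairs.
\item Those of genus at most one with $\deg v\leq d\deg u$ give, after normalization, only finitely many covers $\pi_1:C\to\P^1$ up to isomorphism over $K$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\deg\pi_2\leq dT$, so two distinct such curves share at most $2dT^2$ points. Fix more than $2dT^2$ rational values of $x$. Over each of them $C$ has a point $(x,y)$, where $[K(y):K]\leq T$. The height of $y$ is bounded, by \eqref{eq:compare} with the coordinates exchanged. By Northcott's theorem there are finitely many choices for these points, and they determine $C$.

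(2) If $x$ is a branch point of $\pi_1$, then $u(x)=v(y)$ for a critical point $y$ of $v$. So $h(x)$ is bounded, by \eqref{eq:compare}. The branch points form a Galois-stable set of size at most $2T$. By Northcott's theorem they lie in a finite closed set $\Sigma\subset\P^1_K$ that is independent of $C$.

Let $R$ be the ring of integers of $K$ with finitely many primes inverted, chosen so that the generators have good reduction and all residue characteristics exceed $d$. Then $u$ and $v$ extend to finite endomorphisms of $\P^1_R$ with separable reductions. Thus $v$ is \'etale over the generic point of each closed fiber, and so is its base change by $u$. By purity of the branch locus, $\pi_1$ extends to a finite \'etale cover of $\P^1_R\setminus\overline\Sigma$. A connected scheme that is flat and of finite type over $\mathbb Z$ has only finitely many finite \'etale covers of each degree \cite{HH}. This proves (2).
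\end{proof}

The height bound in the next result is independent of $u$ and $v$. This holds even though infinitely many curves of low genus can occur, for instance when $S$ contains several monomials.

\begin{prop}\label{prop:faltings}
There is $H=H(S,K)$ with the following property. Let $(u,v)$ be balanced, and let $x,y\in\P^1(K)$ satisfy $u(x)=v(y)$ and $h(x),h(y)>H$. Then $(x,y)$ lies on a unique component of $\Delta_{u,v}$. This component is defined over $K$ and has genus at most one.
\end{prop}
\begin{proof}
Put $T=12d^3B$. Form the fiber products of the finitely many covers in Lemma \ref{lem:finite}(2) with the maps $\phi\in S$. Consider their normalized components that are defined over $K$ and have genus at least two. By Faltings' theorem \cite{Faltings}, these have finitely many $K$-points. Choose $H\geq3b$ larger than the heights of the images of these points in the source of $\phi$, and larger than the heights of all critical points of elements of $M$.

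A $K$-point of any $\Delta_{u,v}$ with both heights above $H$ is then smooth. So it lies on a unique component, this component is defined over $K$, and the point lifts to a $K$-point of the normalization.

We bound the genus by induction on $\deg u\deg v$. The case $u=v=1$ is clear. Otherwise, by symmetry, assume that $\deg u\geq\deg v$, and write $u=u'\phi$ with $\phi\in S$. The pair $(u',v)$ is balanced. Choose words of lengths $m$ and $n$ for $u'$ and $v$, and form the grid of the component $C_{m+1,n}$ through $(x,y)$. The images of $(x,y)$ in the grid also have both heights above $H$. So every $C_{i,j}$ is defined over $K$. By induction, $C_{m,n}$ has genus at most one.

Suppose that $C_{m+1,n}$ has genus at least two. We claim that, for some $j'$,
\[\beta_m(0,j')\leq T\qquad\text{and}\qquad g(C_{m+1,j'})\geq2.\]
If $\beta_m(0,n)\leq T$, take $j'=n$. Otherwise $\alpha_n(0,m)\geq T/d\geq B$, and Theorem \ref{thm:grid} applies to $C_{m,n}$. It gives $j$ such that $\beta_m(0,j)\leq B$ and $C_{m,n}\to C_{m,j}$ is subordinate to a signature $\nu$. The cover $C_{m+1,j}\to C_{m,j}$ is not subordinate to $\nu$, for then the compositum $C_{m+1,n}$ would have genus at most one. Since $\beta_m(j,n)>12d^3$, we can choose $j'$ with $12d^2<\beta_m(j,j')\leq12d^3$. By Lemma \ref{lem:test}(1), $C_{m+1,j'}$ has genus at least two. This proves the claim.

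The cover $C_{m,j'}\to C_{m,0}=\P^1$ is one of those in Lemma \ref{lem:finite}(2). The curve $C_{m+1,j'}$ is a component of its fiber product with $\phi$, and it has a $K$-point above $x$. This contradicts the choice of $H$.
\end{proof}

\begin{prop}\label{prop:bounded}
Suppose that $w_0\in M$ has Galois closure of genus at least two, and put $w_1=w_0^B$. If $(uw_1,v)$ is balanced, then every component of $\Delta_{uw_1,v}$ of genus at most one has $\deg\pi_1\leq12d^2B\deg w_1$.
\end{prop}
\begin{proof}
Choose a word for $uw_1$ whose first $m_t$ letters give $uw_0^t$, for $0\leq t\leq B$, and put $m=m_B$. Suppose that $\beta_m(0,n)>12d^2B\deg w_1$. Then $\beta_{m_0}(0,n)\geq B$, and
\[\alpha_n(0,m_0)\geq\frac{\alpha_n(0,m)}{\deg w_1}\geq\frac{\beta_m(0,n)}{d\deg w_1}\geq B.\]
By Theorem \ref{thm:grid}, there is $j$ such that $\beta_{m_0}(0,j)\leq B$ and $C_{m_0,n}\to C_{m_0,j}$ is Euclidean. As $\beta_m(j,n)\geq\beta_m(0,n)/B>12d^2$, rule (E) shows that $[m_0,m]\times[j,n]$ is Euclidean.

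The $B+1$ integers $\beta_{m_t}(0,j)$ are nonincreasing and lie in $[1,B]$. So two consecutive ones agree, say for $t$ and $t+1$. Then $C_{m_{t+1},j}\to C_{m_t,j}$ is an irreducible base change of $w_0$, and its Galois closure covers that of $w_0$. But this base change is Euclidean, so its Galois closure has genus at most one. This is a contradiction.
\end{proof}

\subsection{Construction of a marker}
\begin{prop}\label{prop:exists}
Let $S$ be as in Theorem \ref{thm:main}. For all large $H$, the set $\Omega$ of points of $(\P^1)^N(K)$ whose coordinates all have Weil height greater than $H$ has a marker.
\end{prop}
\begin{proof}
For large $H$, the set $\Omega$ is $M$-stable and $h\geq3b$ on it. The Galois closure of a composition covers those of its factors. So by composing $N$ elements supplied by Lemma \ref{lem:nonexc}, we obtain $w_0\in M$ all of whose coordinates have Galois closure of genus at least two. Put $w_1=w_0^B$.

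For $f\in M$, let $\Gamma(f)$ be the set of tuples $(C_1,\dots,C_N)$ of curves over $K$ of genus at most one with the following property: for some $g\in M$ with $(f,g)$ balanced, each $C_k$ is a component of $\Delta_{f^{(k)},g^{(k)}}$. Replacing $g$ by $ug$ shows that $\Gamma(f)\subseteq\Gamma(uf)$. By Proposition \ref{prop:bounded} and Lemma \ref{lem:finite}(1), the union of the sets $\Gamma(uw_1)$ over $u\in M$ is finite. Choose $w\in Mw_1$ with $\#\Gamma(w)$ maximal. Then
\[\Gamma(uw)=\Gamma(w)\qquad\text{for all }u\in M.\]

To check (a), suppose that $uw(x)=g(y)$ with $x,y\in\Omega$ and $\deg g\geq\deg(uw)/d$. Write $g=g_1g_2$ with $(uw,g_1)$ balanced, and put $y'=g_2(y)$. For large $H$, Proposition \ref{prop:faltings} applies in each coordinate. It shows that the components $C_k$ through the points $(x_k,y'_k)$ form a tuple in $\Gamma(uw)=\Gamma(w)$. So there is $g_0\in M$ with $w^{(k)}\pi_1=g_0^{(k)}\pi_2$ on $C_k$ for every $k$. In particular, $w(x)=g_0(y')$. On $C_k$ we also have
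\[g_1^{(k)}\pi_2=(uw)^{(k)}\pi_1=(ug_0)^{(k)}\pi_2.\]
Since $\pi_2$ is surjective, $g_1=ug_0$. Thus $g'=g_0g_2$ satisfies (a).

To check (b), note that $g(x)=w(x)$ implies $\deg g\leq2\deg w$, by \eqref{eq:ht}. Each of the finitely many such $g\neq w$ differs from $w$ in some coordinate $k$. The equation $g^{(k)}(x_k)=w^{(k)}(x_k)$ then has finitely many solutions, and we take $H$ larger than their heights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Omega$ as in Proposition \ref{prop:exists}. By Northcott's theorem and the hypothesis on the projections, $\Orb_S(P)\setminus\Omega$ is finite. Now apply Theorem \ref{thm:abstract}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:skew}]
The forms $F_i$ and $G_i$ are coprime. Otherwise they would both vanish on a hyperplane, on which the other $N-1$ forms have a common zero. So the maps $[F_i:G_i]$ have degrees $d_i\geq2$, and Proposition \ref{prop:exists} gives them a marker $w$ on a set $\Omega\subseteq\P^1(K)$. Some $Q\in\Orb_S(P)$ projects into $w(\Omega)$. By freeness and Lemma \ref{lem:marker}(1), distinct words in $S$ send $Q$ to points with distinct projections. Hence $\cN_P(X)\gg X^\rho$, by \eqref{eq:tate} and \eqref{eq:words}. The limit in Theorem \ref{thm:general}(2) is therefore positive.
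\end{proof}

We finish with the two examples mentioned in the introduction.

\begin{rem}\label{rem:klarner}
The exceptional set $S=\{x^2,4x^3,8x^6\}$ acts on the points $2^k$ through the maps $k\mapsto2k$, $3k+2$, $6k+3$. These generate a free semigroup \cite{Klarner}, so $\delta=\rho=1$. Kalmynin \cite{Kal} proved that the orbit of $0$ under these affine maps has density zero. For each of the infinitely many $k$ in that orbit, the point $P=2^k$ therefore has an infinite orbit with $\cN_P(X)=o(X^\delta)$. So exceptional sets cannot all be admitted in Theorem \ref{thm:main}.
\end{rem}

\begin{rem}\label{rem:PN}
Let $N\geq2$. In affine coordinates $(t,z_1,\dots,z_{N-1})$, put
\[\phi_1=(t^2,\ z_1^2+1-t,\ \dots,\ z_{N-1}^2+1-t),\qquad\phi_2=(t^3,z_1^3,\dots,z_{N-1}^3).\]
These extend to endomorphisms of $\P^N$. They generate a free semigroup, as one sees on $t=0$. Indeed, words in $z^2+1$ and $z^3$ are monic, so common leftmost letters can be cancelled from a relation. A nontrivial relation would then give nonconstant polynomials with $f^2+1=g^3$. This is impossible, since that curve has genus one.

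On $t=1$, however, the two maps commute. Let $h(P)\geq3b$ and $t(P)^{6^k}=1$ for some $k\geq1$. Any word containing each letter at least $k$ times sends $P$ into $t=1$, and only $O(\ell^k)$ words of length at most $\ell$ fail this condition. By \eqref{eq:ht}, $\cN_P(X)$ is unbounded but $O((\log X)^{k+2})$. So $\cN_P(X)$ is not asymptotic to a positive multiple of any power of $X$. The points $P$ of this kind above any given height are Zariski dense. Hence no proper closed set together with a set of bounded height contains them all, as \cite[Conjecture 1.2]{H1} with a positive constant would require.
\end{rem}

\end{document}
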